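# Strongly coupled FitzHugh–Nagumo networks: global dynamics, uniform-in-time mean-field limit, and mixing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N$ noisy FitzHugh–Nagumo neurons with strong electrical coupling, away from the bifurcations of an explicit planar vector field. We find all stationary and periodic solutions of the mean-field equation and prove that every solution converges to one of them. For the network we prove a trichotomy: the total variation mixing time is $O(\log N)$ at rest, asymptotic to a constant times $N$ under collective oscillation, and at least exponential under multistability. In the oscillating case we identify the limit profile. We show that propagation of chaos holds exactly for $t=o(N)$, and that adding one Gaussian phase gives an approximation valid uniformly in time, with error $N^{-1/2}$ up to logarithms.

## 1. Introduction

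Fix $a,I\in\mathbb R$ and $b,g>0$. Write $z=(x,y)$, $e=(1,0)$ and
$$A=\begin{pmatrix}a&-g\\ g&-b\end{pmatrix},\qquad f(z)=Az+(I-x^3)e .$$
This is the FitzHugh–Nagumo field after an affine change of variables. The network with coupling $J>0$ and noise $\sigma>0$ is
$$dZ^i=[f(Z^i)+J(m^N-X^i)e]\,dt+\sigma e\,dB^i,\qquad m^N=\frac1N\sum_jX^j, \tag{1}$$
with independent Brownian motions $B^i$. Noise and coupling act only on the voltage $X$, and the process is not reversible. Its mean-field limit is
$$dZ=[f(Z)+J(EX-X)e]\,dt+\sigma e\,dB. \tag{2}$$

Let $\Phi_t$ be the flow of (2) on laws, $\mathcal P_k$ the set of laws with finite $k$-th moment, and $W_1$ the Wasserstein distance. A configuration $\mathbf z=(z^1,\dots,z^N)$ has empirical measure $\mu_{\mathbf z}$ and norm $|\mathbf z|_\infty=\max_i|z^i|$. We write $\mu^N_t=\mu_{\mathbf Z_t}$, and $\mathbf P_t(\mathbf z,\cdot)$ for the transition kernel of (1).

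### Previous results

*Weak coupling.* Mischler, Quiñinao and Touboul [16] proved uniqueness and stability of the stationary solution for small $J$. For larger $J$ they observed multistability and oscillations numerically. Colombani and Le Bris [5] proved uniform-in-time propagation of chaos, at rate $N^{-1/2}$, for small Lipschitz interactions.

*Strong coupling.* Concentration as $J\to\infty$ was proved by Quiñinao and Touboul [17], who left the large-time behaviour open; see also [3]. Luçon and Poquet [14] took $\sigma^2/J$ fixed and $J$ large. They showed that a stable cycle of the field $F$ below gives a locally stable periodic solution of (2), and noted the same for stable equilibria. They did not treat the network.

*Oscillating particle systems.* Luçon and Poquet [15] proved that a system started near a periodic solution has a Brownian phase on times $O(N)$, following [2,11]. They need a bounded drift, with noise and coupling on every coordinate, which excludes (1). For reversible rotation-invariant models on the circle, Delarue and Tse [8] and Banerjee [1] obtained uniform-in-time estimates modulo rotation. Exponentially long confinement near stable equilibria of elliptic models is proved in [4].

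To my knowledge, the global dynamics of (2) at strong coupling was unknown. So were the mixing time and a uniform-in-time approximation for mean-field diffusions with a limit cycle not generated by a symmetry.

### New results

Fix $v_0\ge0$ and put
$$F(z)=f(z)-3v_0x\,e,\qquad v=\frac{\sigma^2}{2J},\qquad \varepsilon=J^{-1/2}+|v-v_0| .$$
The choice $v_0=0$ covers fixed noise and large coupling. The choice $v_0>0$ is the regime of [14]. The equilibria and cycles of $F$ are its *critical elements*, and the attracting ones are its *attractors*. We assume the Andronov–Pontryagin conditions for structural stability.

**(H)** $F$ has finitely many critical elements, all hyperbolic, and no orbit joins a saddle to a saddle.

Under (H) there is $\varepsilon_0=\varepsilon_0(a,b,g,I,v_0)>0$ such that the following three theorems hold for all fixed $J,\sigma>0$ with $\varepsilon\le\varepsilon_0$, and all large $N$.

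**Theorem 1 (mean-field dynamics).** To each critical element $\Lambda$ corresponds an orbit $\Gamma^\Lambda$ of (2) whose mean stays within $C\varepsilon$ of $\Lambda$. It is stationary if $\Lambda$ is an equilibrium, and periodic and nonconstant if $\Lambda$ is a cycle. Every solution in $\mathcal P_2$ converges in $W_1$ to one of these orbits. In particular there are no other stationary or periodic solutions in $\mathcal P_2$. If $\Lambda$ is an attractor, then $\Gamma^\Lambda$ is locally exponentially stable in $W_1$, with asymptotic phase.

**Theorem 2 (mixing).** The network has a unique invariant law $\Pi_N$. Let
$$\mathrm{tv}_N(t)=\sup_{|\mathbf z|_\infty\le N}\|\mathbf P_t(\mathbf z,\cdot)-\Pi_N\|_{TV},\qquad t_{\rm mix}=\inf\{t:\mathrm{tv}_N(t)\le1/4\}.$$

1. If the only attractor is an equilibrium, then $t_{\rm mix}\le C\log N$.
2. If the only attractor is a cycle $\Lambda$, let $T$ be the period of $\Gamma^\Lambda$ and $\mathbb T=\mathbb R/T\mathbb Z$. There is $D>0$, given in Section 6, such that for all $s>0$
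$$\lim_{N\to\infty}\mathrm{tv}_N(sN)=\|\mathcal N(0,Ds)\bmod T-\mathrm{Unif}(\mathbb T)\|_{TV}.$$
Thus $t_{\rm mix}/N$ has a finite positive limit, and there is no cutoff.
3. If there are at least two attractors, then $t_{\rm mix}\ge e^{cN}$ for some $c>0$.

**Theorem 3 (uniform-in-time limit).** Suppose $F$ has exactly one attractor $\Lambda$. Put $\Gamma=\Gamma^\Lambda$ and $\eta_N=(\log N)^C/\sqrt N$, with $C$ large.

(a) For every initial configuration with $|\mathbf z|_\infty\le N$,
$$\sup_{t\ge C\log N}E\,\mathrm{dist}_{W_1}(\mu^N_t,\Gamma)\le\eta_N .$$

Now take i.i.d. initial data whose law $\mu_0$ has an exponential moment and lies in the basin of $\Gamma$. Put $\mu_t=\Phi_t\mu_0$. Constants may depend on $\mu_0$.

(b) If $\Gamma$ is stationary, then $\sup_{t\ge0}EW_1(\mu^N_t,\mu_t)\le\eta_N$.

(c) If $\Gamma=(\Gamma_\theta)_{\theta\in\mathbb T}$ is periodic, let $\theta_*$ be the asymptotic phase of $\mu_0$. With $\omega,D$ as in Section 6, for every $t\ge C\log N$ one can couple $\mu^N_t$ with a standard Gaussian $G$ so that
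$$E\,W_1\big(\mu^N_t,\ \Gamma_{\theta_*+t+\omega t/N+\sqrt{Dt/N}\,G}\big)\le\eta_N .$$
Moreover, for all $t\ge0$,
$$C^{-1}\min(1,\sqrt{t/N})-\eta_N\le EW_1(\mu^N_t,\mu_t)\le C\min(1,\sqrt{t/N})+\eta_N .$$

The main results are Theorem 2(2) and Theorem 3(c). Proposition 12 says more: at times of order $N$, the law of the whole network is close in total variation to $\Pi_N$ reweighted by a function of the phase alone. Intermediate couplings and bifurcation values are not covered.

### Examples

Take $I=0$ and $a_0=a-3v_0$, so that $\operatorname{div}F=a_0-b-3x^2$. By Bendixson's criterion, $a_0<\min(b,g^2/b)$ gives case 1 of Theorem 2, and $g^2/b<a_0<b$ gives case 3.

The range $b<a_0<g^2/b$ gives case 2, by a classical argument for Liénard equations. The origin is the only equilibrium and is a source. The voltage solves $x''+k(x)x'+H'(x)=0$, with $k=3x^2-a_0+b$ and $H'=(g^2-a_0b)x+bx^3$. Normalise $H$ to vanish at the zeros of $k$. Then $\mathcal E=x'^2/2+H$ satisfies $\mathcal E'+2k\mathcal E=2kH\ge0$. On a cycle $\mathcal E\exp(2\int k)$ increases strictly, so $\mathcal E$ never vanishes. It cannot be negative, since then $k<0$ and $\mathcal E'=-kx'^2\ge0$. Hence $\oint k>0$. Every cycle is therefore hyperbolic and attracting, and there is exactly one.

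These portraits persist under small changes of all parameters. The model of [5], with voltage noise and linear voltage coupling, has $a=b=1$. It is in case 1 if $g>1$ and $(I,v_0)\ne(0,0)$.

### Method and conventions

A single neuron driven by a prescribed mean voltage is contractive. This makes $\Phi_t$ smooth on a space containing empirical measures, and turns (2) into a planar equation with a small memory term. An anti-concentration estimate moves the network away from unstable equilibria. For mixing, we reflect only the collective mode of the noise until two phases meet, and then merge the two networks neuron by neuron.

Reflection coupling is due to Lindvall and Rogers and was developed by Eberle [9]. The use of isochrons follows [11,15]. Applying Itô's formula along the mean-field flow follows [8]. Reduction to a Volterra equation for the input is in the spirit of [7].

We assume $J\ge2(|a|+b)$. In Section 3, and whenever they multiply $\varepsilon$ or $\delta_*$, constants depend only on $a,b,g,I,v_0$. Other constants may depend on $J$ and $\sigma$, but never on $N$ or $t$.

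## 2. Smoothness of the mean-field flow

The *driven neuron* with input $m$ is
$$dZ=[f(Z)+J(m_t-X)e]\,dt+\sigma e\,dB. \tag{3}$$
The noise is additive, so (1) and (3) are solved path by path. Let $P^m_t$ be the transition operator of (3) from time $0$ to time $t$.

Write $X^3-\tilde X^3=q(X-\tilde X)$, with $q=X^2+X\tilde X+\tilde X^2\ge0$. Two driven neurons with the same noise then satisfy
$$|Z_t-\tilde Z_t|\le e^{-bt}|Z_0-\tilde Z_0|+J\int_0^te^{-b(t-s)}|m_s-\tilde m_s|\,ds. \tag{4}$$
Hence (2) is well posed on $\mathcal P_1$, and $\Phi_t$ is $e^{Jt}$-Lipschitz for $W_1$.

Let $dO=-O\,dt+\sigma dB$, $O_0=0$, and $\hat Z=Z-Oe$. Young's inequality and the cubic term give
$$(|\hat Z|^2)'\le-b|\hat Z|^2+C(1+O^4+|m|^{4/3}). \tag{5}$$
Since $4/3<2$, we get $\int|z|^2d\Phi_t\mu\le C(1+e^{-bt/2}\int|z|^2d\mu)$. For the network we get
$$\max_i|\hat Z^i_t|^2\le e^{-bt/2}|\mathbf Z_0|_\infty^2+C\int_0^te^{-b(t-s)/2}\big(1+\max_i|O^i_s|^4\big)\,ds. \tag{6}$$

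Let $\mathcal C$ be the space of $\varphi\in C^3(\mathbb R^2)$ with finite norm $|\varphi(0)|+\max_{1\le j\le3}\|\nabla^j\varphi\|_\infty$. Let $\mathcal B$ be the closed span of the Dirac masses in its dual, with norm $\|\cdot\|$. Let $\mathcal B_0$ and $\mathcal B_1$ be the elements of mass $0$ and $1$.

Then $\mathcal P_1\subset\mathcal B_1$ and $\|\mu-\tilde\mu\|\le W_1(\mu,\tilde\mu)$. The map $z\mapsto\delta_z\in\mathcal B$ is $C^2$ with bounded derivatives. Write $\delta'_z$ for its $x$-derivative.

**Lemma 1.** Fix $S>0$.

1. $\|\nu P^m_t\|\le Ce^{-bt}\|\nu\|$ for $\nu\in\mathcal B_0$, $t\ge0$ and every input $m$.
2. The map $(m,\mu)\mapsto\mu P^m_t$ is smooth from $C[0,S]\times\mathcal B$ to $\mathcal B$. Its derivatives are bounded on bounded sets, uniformly in $t\le S$.
3. The maps $\Phi_t$, $t\le S$, extend to smooth maps on a neighbourhood of $\mathcal P_1$ in $\mathcal B_1$. They form a local semiflow, and their derivatives are locally bounded uniformly in $t\le S$. The map $\mu\mapsto(\langle\Phi_t\mu,x\rangle)_{t\le S}\in C[0,S]$ is smooth.

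*Proof.* A $j$-th derivative $w$ of $Z_t$ in the initial point solves
$$w'=\big(A-(J+3X^2)ee^{\mathsf T}\big)w-(Xp_2+p_3)e .$$
Here $p_k$ is a sum of products of $k$ lower-order derivatives of $X$, and $p_2=p_3=0$ for $j=1$. Since $|Xp_2w_x|\le3X^2w_x^2+p_2^2/12$,
$$\tfrac12(|w|^2)'\le-b|w|^2+p_2^2/12+|p_3||w| .$$
By induction, $|w_t|\le Ce^{-bt}$ for $j\le3$, with $C$ deterministic and independent of $m$. This proves 1.

Let $Z^z$ be the neuron with zero input started at $z$. By Girsanov's theorem,
$$P^m_t\varphi(z)=E[\varphi(Z^z_t)\mathcal E(m)],\qquad\mathcal E(m)=\exp\Big(\frac J\sigma\int_0^Sm\,dB-\frac{J^2}{2\sigma^2}\int_0^Sm^2\Big).$$
The weight does not depend on $z$. The map $m\mapsto\mathcal E(m)$ is smooth from $L^2[0,S]$ to $L^2(\Omega)$, with derivatives bounded on bounded sets. By the derivative bounds above, $(\xi,\varphi)\mapsto E[\varphi(Z^{\cdot}_t)\xi]$ is bounded and bilinear from $L^2(\Omega)\times\mathcal C$ to $\mathcal C$. This proves 2.

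It also shows that $\Psi(m,\mu)_t=\langle\mu P^m_t,x\rangle$ defines a smooth map into $C[0,S]$. Continuity in $t$ holds for Dirac masses, and then in general by density. Since $\Psi_t$ depends only on $m|_{[0,t]}$, on bounded sets
$$|\Psi(m,\mu)_t-\Psi(\tilde m,\mu)_t|\le C\|m-\tilde m\|_{L^2[0,t]} .$$
So $m=\Psi(m,\mu)$ has at most one solution $m(\mu)$, and $D_m\Psi$ has spectral radius zero. A solution exists for $\mu\in\mathcal P_1$. The implicit function theorem gives 3, with $\Phi_t\mu=\mu P_t^{m(\mu)}$. ∎

At an empirical measure $\mu$, the curve $t\mapsto\Phi_t\mu$ has a right derivative at $0$ in $\mathcal B$. This follows from Itô's formula, because $\nabla\varphi$ and $\nabla^2\varphi$ are uniformly bounded and Lipschitz on the unit ball of $\mathcal C$.

For a $C^2$ functional $G$ on an open subset of $\mathcal B_1$, put $\mathcal LG(\mu)=\partial_tG(\Phi_t\mu)|_{t=0+}$. The ordinary Itô formula for $\mathbf z\mapsto G(\mu_{\mathbf z})$ reads
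$$dG(\mu^N)=\Big(\mathcal LG+\frac{\sigma^2}{2N}\int D^2G[\delta'_z,\delta'_z]\,\mu^N(dz)\Big)dt+\frac\sigma N\sum_iDG[\delta'_{Z^i}]\,dB^i. \tag{7}$$

## 3. Global mean-field dynamics

The next lemma will be used on Wiener space, and also on $\{1,\dots,N\}$ with the uniform measure.

**Lemma 2.** On a probability space $\Omega$, suppose that for $t\ge t_0$
$$dU=[AU-qU_xe-J(U_x-EU_x)e]\,dt+e\,dk. \tag{8}$$
Here $q\ge0$, $\|q\|_2\le Q$, and $k$ is continuous in time and constant on $\Omega$. Put $u=EU$, $V=U-u$ and $u^*_t=\sup_{t_0\le s\le t}e^{-b(t-s)/2}|u_s|$. Then
$$du=\big(Au-(Eq)u_xe-E[qV_x]e\big)dt+e\,dk, \tag{9}$$
$$\|V_t\|_2\le e^{-b(t-t_0)}\|V_{t_0}\|_2+Q(bJ)^{-1/2}u^*_t. \tag{10}$$

*Proof.* Taking expectations gives (9). The equation for $V$ does not contain $k$. Dropping the term $-E[qV_x^2]$,
$$\tfrac12(\|V\|_2^2)'\le-(J-a)\|V_x\|_2^2-b\|V_y\|_2^2+Q|u|\|V_x\|_2\le-b\|V\|_2^2+\frac{Q^2|u|^2}{2J}.$$
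Integration gives (10). ∎

An *entire solution* is a solution of (2) for $t\in\mathbb R$ with bounded second moments. Let $\mathcal A$ be the set of values of entire solutions. Second-moment balls are $W_1$-compact, and one of them is absorbing. Hence $\mathcal A$ is compact and attracts bounded subsets of $\mathcal P_2$ uniformly in $W_1$.

By (4), an entire solution is the law of the neuron driven by its mean voltage from time $-\infty$. It is therefore determined by its mean. By (5), all its moments are bounded. We realise all entire solutions with one two-sided Brownian motion.

**Lemma 3.** For small $\varepsilon$, every entire solution satisfies $\|Z_t\|_6\le C_0$ and $|\operatorname{Var}X_t-v_0|\le C_0\varepsilon$. Its mean $M$ satisfies
$$M'=F(M)+Re,\qquad|R|\le C\varepsilon. \tag{11}$$
The same holds for $t\ge0$ for the solution started from $\mathcal N(x,v)\otimes\delta_y$, if $(x,y)$ is within distance $1$ of a critical element. For two entire solutions, with $u=M-\tilde M$ and $t_0=-\infty$,
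$$|R_t-\tilde R_t|\le C\varepsilon\,u^*_t. \tag{12}$$

*Proof.* Let $\Xi$ be the difference of $Z$ and an independent copy, and put $\Sigma=\sup_t\|\Xi_x\|_6<\infty$. The $y$-equation gives $\|\Xi_y\|_6\le g\Sigma/b$. By Itô's formula,
$$(E\Xi_x^6)'\le-6(J-a)E\Xi_x^6+6(g^2/b)\Sigma^6+60Jv\,\Sigma^4 .$$
So $\Sigma\le C$ for large $J$, and $\|Z-M\|_6\le C$.

Put $m=EX$ and $\xi=X-m$. The equation in (11) holds with
$$R=-3m(E\xi^2-v_0)-E\xi^3 .$$
The cubic term gives $(|M|^2)'\le-2b|M|^2+C$, so $|M|\le C$.

Next, $d\xi=(-J\xi+\phi)\,dt+\sigma dB$ with $\|\phi\|_2\le C$. Thus $\xi$ is within $C/J$ in $L^2$ of a stationary Ornstein–Uhlenbeck process with law $\mathcal N(0,v)$. Hence $|E\xi^2-v|+|E\xi^3|\le C/J$, which proves (11). The same argument applies to the Gaussian initial data.

Finally, $U=Z-\tilde Z$ solves (8) with $k=0$ and $Q\le C$. We have $|R-\tilde R|\le C\varepsilon|u|+C\|V\|_2$, so (10) gives (12). ∎

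**Blocks.** Choose a small $\kappa\in(0,b/2]$, then a small width $\delta_*$, and finally $\varepsilon_0$.

At an equilibrium $p$, put $B_p=DF(p)$ and split vectors as $u=u_++u_-$ into unstable and stable parts. Use adapted norms, with expansion and contraction rates at least $2\kappa$. The *block* of $p$ is $\{|(z-p)_\pm|\le\delta_*\}$.

Near a cycle, use smooth isochron coordinates $(\vartheta,\rho)$ [12], reversing time to construct them if the cycle repels. In these coordinates the flow of $F$ is
$$\vartheta'=1,\qquad\rho'=h(\vartheta,\rho),\qquad h(\vartheta,0)=0 .$$
Multiplying $\rho$ by a positive function of $\vartheta$, we arrange $|\partial_\rho h|\ge2\kappa$. The block is $\{|\rho|\le\delta_*\}$.

A *half-block* is defined in the same way with $\delta_*/2$.

Let $\mathbb D$ be a large closed disc, forward invariant for the flow $\phi_r$ of $F$, that contains the blocks and the ball of radius $C_0+1$. A continuous curve $M$ in $\mathbb D$ is an *$\eta$-orbit* if $|M_{s+r}-\phi_r(M_s)|\le\eta$ whenever $0\le r\le1$. Let $n$ be the number of critical elements.

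**Lemma 4.** There are $\eta_0,S_0>0$ such that the time interval of any $\eta_0$-orbit is covered by:

- $n+1$ intervals of length at most $S_0$;
- for each $\Lambda$, one possibly empty interval during which the curve stays in the half-block of $\Lambda$.

*Proof.* By (H) and the Poincaré–Bendixson theorem, all limit sets in $\mathbb D$ are critical elements, and there is no closed chain of connections between them. So the chain recurrent set is their union [6].

For small $\eta_0$ and a small open neighbourhood $V_\Lambda$ of $\Lambda$, no $\eta_0$-orbit goes from $V_\Lambda$ out of the half-block and back to $V_\Lambda$. Otherwise compactness would give a chain recurrent point on the boundary of the half-block.

By compactness again, after decreasing $\eta_0$, every $\eta_0$-orbit of a certain duration $S_0$ meets $\bigcup V_\Lambda$. For each $\Lambda$, take the interval between the first and last visits to $V_\Lambda$. ∎

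**Proof of Theorem 1, except stability.**

*Uniqueness in a block.* Consider two entire solutions whose means stay in the block of an equilibrium $p$. By (11) and (12),
$$u'=B_pu+O(\delta_*+\varepsilon)\sup|u| .$$
Hyperbolicity gives $\sup|u|\le C(\delta_*+\varepsilon)\sup|u|$, so $u=0$. Such a solution is thus unique. It equals its time translates, so it is stationary, and its mean is $p+O(\varepsilon)$.

In the block of a cycle,
$$\vartheta'=1+R\,\partial_x\vartheta(M),\qquad\rho'=h(\vartheta,\rho)+R\,\partial_x\rho(M).$$
So entire solutions in this block have $|\rho|\le C\varepsilon$ and $\vartheta'\ge1/2$. Take two of them. Shift time and lift the phases to $\mathbb R$ so that $\vartheta_0=\tilde\vartheta_0$. The quantity
$$\mathfrak n=\sup_{t\in\mathbb R}e^{-\kappa|t|}\big(|\vartheta_t-\tilde\vartheta_t|+|\rho_t-\tilde\rho_t|\big)$$
is finite, and $u^*_t\le C\mathfrak ne^{\kappa|t|}$ because $\kappa\le b/2$. By (12) and $|\partial_\vartheta h|\le C|\rho|$,
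$$(\vartheta-\tilde\vartheta)'=O(\varepsilon\mathfrak ne^{\kappa|t|}),\qquad(\rho-\tilde\rho)'=c_t(\rho-\tilde\rho)+O(\varepsilon\mathfrak ne^{\kappa|t|}),$$
where $c_t$ has constant sign and $|c_t|\ge2\kappa$. Integrate the first equation from $0$, and the second from $-\infty$ or $+\infty$ according to that sign. This gives $\mathfrak n\le C\varepsilon\mathfrak n$, so $\mathfrak n=0$.

The solution is therefore unique up to time translation. Comparing it with its translate by one turn shows that it is periodic.

*Existence.* We use Ważewski's retraction argument. Start (2) from $\mathcal N(x,v)\otimes\delta_y$ with $(x,y)$ in the block. By (11), the mean crosses the stable part of the boundary strictly inwards and the unstable part strictly outwards.

If every such mean left the block, the exit point would define a continuous retraction of the block onto its unstable boundary. That boundary is empty, disconnected, or the boundary circle of a disc, so this is impossible. Some mean therefore stays in the block forever. A limit of time translates of that solution is an entire solution in the block. This defines $\Gamma^\Lambda$.

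*Convergence.* Any solution in $\mathcal P_2$ approaches $\mathcal A$. By (11) and the Lipschitz property of $\Phi$, its mean is eventually an $\eta_0$-orbit. By Lemma 4 it ends in one block. All its limit points lie on entire solutions in that block, hence on $\Gamma^\Lambda$. ∎

## 4. Stability and the phase function

Let $\Lambda$ be an attractor, $\Gamma=\Gamma^\Lambda$, and $d(\mu)=\mathrm{dist}_{W_1}(\mu,\Gamma)$. In the periodic case, parametrise $\Gamma$ by time, so that $\Phi_t\Gamma_\theta=\Gamma_{\theta+t}$. In the stationary case put $\Gamma_\theta\equiv\Gamma$, $T=1$ and $\Theta\equiv0$. The next result completes the proof of Theorem 1. We decrease $\kappa$ when needed.

**Proposition 5.** On a neighbourhood of $\Gamma$ in $\mathcal B_1$ there is a $C^3$ map $\Theta$ into $\mathbb T$ with the following properties. The derivatives of orders $1,2,3$ of $\Theta$ and of $\Phi_t$ are bounded there, uniformly in $t\ge0$. There is $\delta_0>0$ such that, for laws $\mu,\tilde\mu$ with $d\le\delta_0$,
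$$W_1(\Phi_t\mu,\Gamma_{\Theta(\mu)+t})\le Ce^{-\kappa t}d(\mu),\qquad W_1(\Phi_t\mu,\Phi_t\tilde\mu)\le CW_1(\mu,\tilde\mu). \tag{13}$$
In the periodic case, $\theta\mapsto\Gamma_\theta$ is bi-Lipschitz for $W_1$, we have $\mathcal L\Theta=1$, and
$$\zeta(\mu)=\int D\Theta(\mu)[\delta'_z]\,\mu(dz)$$
does not vanish identically on $\Gamma$.

*Proof.* We treat the periodic case first.

The mean voltage $m$ of $\Gamma$ is smooth in time, since the derivative of each moment is a polynomial in moments. For a large integer $j$, $\Gamma_\theta$ is the fixed point in $\mathcal B_1$ of the affine contraction $\mu\mapsto\mu P_{jT}^{m(\theta+\cdot)}$. By Lemma 1 it is smooth in $\theta$, and by (4) it is $W_1$-Lipschitz.

We have $D\Phi_t(\Gamma_\theta)\dot\Gamma_\theta=\dot\Gamma_{\theta+t}$, so $\dot\Gamma$ never vanishes. Thus $\Gamma$ is an embedded circle in $\mathcal B_1$, and the bi-Lipschitz property follows.

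*Step 1: linearisation.* Fix $\theta$. Let $Z_t$ solve (2) with law $\Gamma_{\theta+t}$, and put $P_t=P_t^{m(\theta+\cdot)}$. For $w\in\mathbb R^2$, define $\nu^\theta_w\in\mathcal B_0$ by $\langle\nu^\theta_w,\varphi\rangle=\int w\cdot\nabla\varphi\,d\Gamma_\theta$.

Apply the chain rule to $\mu P_t^{m(\mu)}$, differentiating (3) path by path in its input and its initial point. For $\nu\in\mathcal B_0$ this gives
$$\langle D\Phi_t(\Gamma_\theta)(\nu+\nu^\theta_w),\varphi\rangle=\langle\nu P_t,\varphi\rangle+E[\nabla\varphi(Z_t)\cdot U_t]. \tag{14}$$
The variation of the input is $\langle\nu P_t,x\rangle+EU_x$. Hence $U$ solves (8) with
$$U_0=w,\qquad q=3X^2,\qquad k'_t=J\langle\nu P_t,x\rangle=O(e^{-bt}\|\nu\|).$$
Since $V_0=0$, Lemmas 2 and 3 give
$$u'=DF(M)u+O(\varepsilon u^*)+k'e .$$

*Step 2: one neutral direction.* Put $u_1=\nabla\vartheta(M)\cdot u$ and $u_2=\nabla\rho(M)\cdot u$. Since $|R|+|\rho|\le C\varepsilon$,
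$$|u_1'|+|u_2'-\partial_\rho h\,u_2|\le C\varepsilon u^*+C|k'|,\qquad\partial_\rho h\le-2\kappa .$$
Suppose $u_2(0)=0$ and $u_1(S)=0$ for some $S$, and let $\mathfrak n=\sup_{t\le S}e^{\kappa t}|u_t|$. Integrate $u_1$ from $S$ and $u_2$ from $0$. We obtain $\mathfrak n\le C\varepsilon\mathfrak n+C\|\nu\|$, so $\mathfrak n\le C\|\nu\|$ uniformly in $S$.

Let $w_0$ be the initial vector with $(u_1,u_2)=(1,0)$. For $\nu=0$ and $w=w_0$, the estimate shows that $u_1$ never vanishes. By linearity, for every $\nu$ and $S$ there is then a choice $w=c_Sw_0$ with $u_1(S)=0$. The estimate gives $|c_S|\le C\|\nu\|$.

Let $c$ be a limit point of $c_S$ as $S\to\infty$. By (10) and (14),
$$\|D\Phi_t(\Gamma_\theta)(\nu+c\,\nu^\theta_{w_0})\|\le Ce^{-\kappa t}\|\nu\| .$$
For $\nu=\dot\Gamma_\theta$ the number $c$ is nonzero, because $\dot\Gamma_{\theta+t}$ does not decay. Use this case to eliminate $\nu^\theta_{w_0}$. We get
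$$D\Phi_t(\Gamma_\theta)\nu=\lambda(\nu)\dot\Gamma_{\theta+t}+O(e^{-\kappa t}\|\nu\|). \tag{15}$$
This relation determines $\lambda(\nu)$, so $\lambda$ is a bounded linear form.

*Step 3: the nonlinear statement.* We use Irwin's sequence-space method. Consider sequences $(w_j)_{j\ge0}$ in $\mathcal B_0$ with norm $\sup_je^{\kappa jT/2}\|w_j\|$, and the map
$$(\theta,w)\mapsto\Big(\Gamma_\theta+w_0,\ \big(\Gamma_\theta+w_{j+1}-\Phi_T(\Gamma_\theta+w_j)\big)_{j\ge0}\Big).$$
It is $C^3$ near $w=0$, by Lemma 1 and because $\Phi_T\Gamma_\theta=\Gamma_\theta$. With $\mathsf L=D\Phi_T(\Gamma_\theta)$, its derivative at $w=0$ is
$$(s,w)\mapsto\big(s\dot\Gamma_\theta+w_0,\ (w_{j+1}-\mathsf Lw_j)_j\big).$$
This is an isomorphism by (15). Indeed, let $\pi\nu=\lambda(\nu)\dot\Gamma_\theta$. The unique preimage of $(\nu,(y_j))$ is given by $s=\lambda(\nu-w_0)$ and
$$w_j=\mathsf L^j(1-\pi)\nu+\sum_{i<j}\mathsf L^{j-1-i}(1-\pi)y_i-\sum_{i\ge j}\pi y_i .$$

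The inverse function theorem gives $C^3$ maps $\Theta(\mu)$ and $w(\mu)$, with $w=0$ on $\Gamma$, such that
$$\Phi_{jT}\mu=\Gamma_{\Theta(\mu)}+w_j(\mu).$$
The limit $j\to\infty$ characterises $\Theta$. So the local definitions agree, and $\Theta(\Phi_t\mu)=\Theta(\mu)+t$. Composing with $\Phi_r$, $r\le T$, gives the derivative bounds, and gives (13) with $\|\cdot\|$ on the left. This controls the mean voltages, and (4) then gives (13) in $W_1$.

*Step 4: non-degeneracy.* Duhamel's formula in (14), with $w=0$, gives
$$D\Phi_t(\Gamma_0)\nu=\nu P_t+J\int_0^t\langle\nu P_s,x\rangle\,D\Phi_{t-s}(\Gamma_s)\nu^s_e\,ds .$$
Apply $D\Theta(\Gamma_t)$, use $D\Theta(\Gamma_t)D\Phi_{t-s}(\Gamma_s)=D\Theta(\Gamma_s)$, and let $t\to\infty$:
$$D\Theta(\Gamma_0)\nu=J\int_0^\infty\langle\nu P_s,x\rangle\,\zeta(\Gamma_s)\,ds .$$
The left side equals $1$ for $\nu=\dot\Gamma_0$. Hence $\zeta\not\equiv0$ on $\Gamma$.

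In the stationary case take $w=0$ in Step 1. Then $u'=B_pu+O(\varepsilon u^*)+k'e$ with $B_p$ stable. Integrating from $0$ gives (15) with $\lambda=0$, and Step 3 applies without the variable $\theta$. ∎

## 5. The network finds the attractor

An estimate holds *with high probability* (w.h.p.) if, for each $k$, its constants can be chosen so that it fails with probability at most $N^{-k}$. Polynomially many such estimates can be combined. We write $\ell$ for a power of $\log N$ that may change from line to line, and $L$ for a large multiple of $\log N$.

**Lemma 6.** Start the network at $\mathbf z$ and fix $S>0$.

1. For each $t$, w.h.p. $\sup_{[t,t+1]}|\mathbf Z|_\infty\le e^{-bt/4}|\mathbf z|_\infty+\ell$. The $L^4$ norm of $|\mathbf Z_t|_\infty$ obeys the same bound.
2. If $|\mathbf z|_\infty\le\ell$, then w.h.p. $\sup_{t\le S}W_1(\mu^N_t,\Phi_t\mu_{\mathbf z})\le\ell N^{-1/2}$.
3. For fixed $K,\eta>0$, if $\int|z|\,d\mu_{\mathbf z}\le K$, then $P(W_1(\mu^N_S,\Phi_S\mu_{\mathbf z})>\eta)\le e^{-cN}$.

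*Proof.* For $k\ge\log N$, the integral in (6) has $L^k$ norm at most $Ck^2$. Its supremum over $[t,t+1]$ is at most $e^{b/2}$ times its final value. Markov's inequality and the Gaussian tails of $\sup_{[t,t+1]}|O^i|$ give 1.

Put $w_t=W_1(\mu^N_t,\Phi_t\mu_{\mathbf z})$. By (4) and Gronwall's lemma, a Cameron–Martin shift $h$ of the noise changes $w_t$ by at most $C\|\dot h\|_{L^2}/\sqrt N$. Gaussian concentration gives
$$P(w_t>Ew_t+r)\le e^{-cNr^2}.$$

To bound $Ew_t$, let $\bar Z^i$ be the independent neurons started at $z^i$, with noises $B^i$ and input $\langle\Phi_t\mu_{\mathbf z},x\rangle$. The average of their laws is $\Phi_t\mu_{\mathbf z}$. Let $\bar w_t$ be the distance from their empirical measure to this average. By (4), $w_t\le\bar w_t+J\int_0^tw_s\,ds$, so it suffices to bound $E\bar w_t$.

By Gaussian concentration, each $\bar Z^i_t$ is uniformly sub-Gaussian about its mean. The neurons with $|z^i|\le\ell$ can therefore be projected onto a square of side $\ell$ at expected cost $O(1/N)$.

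For these we use the dyadic transport bound (see [10]). Measures $\mu,\mu'$ of equal mass at most $1$ on the square satisfy
$$W_1(\mu,\mu')\le C\ell\Big(2^{-k}+\sum_{j\le k}2^{-j}\sum_{Q}|\mu(Q)-\mu'(Q)|\Big),$$
where $Q$ runs over the $4^j$ dyadic subsquares. By independence and Cauchy–Schwarz, the inner sum has expectation at most $2^j/\sqrt N$. Take $k=\lceil\log_2N\rceil$. Each remaining neuron contributes at most $C/N$, so
$$E\bar w_t\le\ell N^{-1/2}+C\,\#\{i:|z^i|>\ell\}/N .$$

This proves 3. It also proves 2 on the grid $t\in N^{-1}\mathbb Z$. Between grid points both measures move by at most $\ell N^{-1/2}$ w.h.p., by 1, (5) and the Brownian modulus of continuity. ∎

Suppose $|\mathbf z|_\infty\le N$. Consider a time interval of length at most $N^3$ that starts after $L$, or starts anywhere if $|\mathbf z|_\infty\le\ell$. Apply Lemma 6 at integer times and use the Lipschitz property of $\Phi$. W.h.p., for all $s$ in the interval and all $r\le S$,
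$$|\mathbf Z_s|_\infty\le\ell,\qquad W_1(\mu^N_{s+r},\Phi_r\mu^N_s)\le\ell N^{-1/2}. \tag{16}$$

Choose $S$ so that (13) halves $d$ in time $S$, and iterate. There is $\delta_1>0$ such that, on this event, $d(\mu^N_s)\le\delta_1$ implies
$$d(\mu^N_t)\le Ce^{-\kappa(t-s)}d(\mu^N_s)+\ell N^{-1/2}\le\delta_0/2 \tag{17}$$
at all later times $t$ in the interval.

For a saddle or source $p$, let $\mathcal G_p$ be the set of laws whose mean lies in the block of $p$ and which satisfy $EX^4\le2C_0^4$ and $|\operatorname{Var}X-v_0|\le2C_0\varepsilon$.

**Lemma 7 (escape).** For every initial condition, every $s\ge0$ and every $S\ge1$,
$$P\big(\mu^N_t\in\mathcal G_p\text{ for all }t\in[s,s+S]\big)\le C\sqrt N\,e^{-\kappa S}.$$

*Proof.* By the Markov property, take $s=0$ and a deterministic initial condition. Write
$$B^i_t=\hat B^i_t+(t\wedge1)\,G/\sqrt N,\qquad G=N^{-1/2}\sum_iB^i_1 .$$
The standard Gaussian $G$ is independent of $\hat B$. Fix $\hat B$, and suppose that two values $G,\tilde G$ both keep the network in $\mathcal G_p$. Put $\Delta=\sigma(G-\tilde G)/\sqrt N$.

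The difference $U$ of the two networks solves (8) on $\{1,\dots,N\}$, with $U_0=0$, $k'=\Delta\mathbf 1_{[0,1]}$ and $Q$ depending only on $C_0$. We have $|u|\le C\delta_*$, and (10) gives $\|V\|_2\le C\varepsilon u^*$. Since $q=\frac32(X^2+\tilde X^2)-\frac12U_x^2$, the average of $q$ is $3(p_x^2+v_0)+O(\delta_*+\varepsilon)$.

Let $\mathfrak n=\sup_{t\le S}e^{-\kappa t}|u_t|$. Then (9) becomes
$$u'=B_pu+\Delta\mathbf 1_{[0,1]}e+y,\qquad|y_t|\le C(\delta_*+\varepsilon)\,\mathfrak n\,e^{\kappa t}.$$
Integrate $u_-$ from $0$ and $u_+$ from $S$, and absorb the small term. This gives $\mathfrak n\le C(e^{-\kappa S}+|\Delta|)$. The formula for $u_+$ at time $0$ is
$$0=e^{-SB_p}u_+(S)-\Delta\int_0^1e^{-tB_p}e_+\,dt-\int_0^Se^{-tB_p}y_+(t)\,dt .$$

Since $g\ne0$, the vector $e$ is not an eigenvector of $B_p$, so $e_+\neq0$. The first integral is then nonzero, because $B_p^{-1}(1-e^{-B_p})$ is invertible. The last integral is $O((\delta_*+\varepsilon)\mathfrak n)$. Hence $|\Delta|\le Ce^{-\kappa S}$.

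The admissible values of $G$ thus form a set of diameter at most $C\sqrt Ne^{-\kappa S}$, and the Gaussian density is bounded. ∎

From now on, until the proof of Theorem 2, suppose that $F$ has exactly one attractor. The other critical elements are then saddles or sources, because a repelling cycle would have an attractor on each side.

Call $\mathbf z$ *settled* if $|\mathbf z|_\infty\le\ell$ and $d(\mu_{\mathbf z})\le\ell N^{-1/2}$.

**Proposition 8.** If $|\mathbf z|_\infty\le N$ and $t\ge C\log N$, then $\mathbf Z_t$ is settled w.h.p., uniformly in $\mathbf z$ and $t$.

*Proof.* Take $t\ge(n+5)L$, and work on the event (16) for the interval $[t-(n+4)L,t]$.

Let $H=N^{-1}\sum_i((X^i)^6+(Y^i)^6)$. The coupling contributes a nonpositive term to its drift, since $x^5$ is increasing. So the drift is at most $C-bH$. While $|\mathbf Z|_\infty\le\ell$, the martingale part has quadratic variation at most $\ell/N$ per unit time. Hence, w.h.p., from time $t-(n+3)L$ on the measure $\mu^N$ lies in a fixed sixth-moment ball $\mathcal K\supset\mathcal A$.

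Given $\eta>0$, choose $S$ so that $\Phi_S\mathcal K$ is within $\eta$ of $\mathcal A$. By (16), $\mu^N_s$ is within $2\eta$ of $\mathcal A$ for $s\in[t-(n+2)L,t]$. Moments of order at most $4$ are uniformly $W_1$-continuous on $\mathcal K$. For small $\eta$, Lemma 3 therefore shows that $\mu^N_s$ satisfies the moment conditions defining $\mathcal G_p$, and that its mean is an $\eta_0$-orbit.

Apply Lemma 7 at integer starting times. W.h.p. no stay in the block of a saddle or source lasts longer than $L+1$. By Lemma 4, the mean visits the half-block of the attractor at some time $s\le t-L$.

At that time $\mu^N_s$ is within $2\eta$ of the compact set $\mathcal A'$ of points of $\mathcal A$ whose mean is in the block of the attractor. By (11), this block traps the means of entire solutions. So every point of $\mathcal A'$ converges to $\Gamma$.

By compactness and (13), for small $\eta$ there is a fixed $S'$ such that $\Phi_{S'}$ maps the $2\eta$-neighbourhood of $\mathcal A'$ into $\{d\le\delta_1/2\}$. Thus $d(\mu^N_{s+S'})\le\delta_1$, and (17) completes the proof. ∎

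We enlarge $L$ so that Proposition 8 applies for $t\ge L$.

## 6. Phase diffusion for all times

Let $\Gamma$ be periodic. Set $\Theta=0$ where $d>\delta_0$, and put $\theta_t=\Theta(\mu^N_t)$. Define
$$\alpha(\mu)=\sigma^2\int\big(D\Theta(\mu)[\delta'_z]\big)^2\mu(dz),\qquad\beta(\mu)=\frac{\sigma^2}2\int D^2\Theta(\mu)[\delta'_z,\delta'_z]\,\mu(dz).$$
By Proposition 5, the functions $\alpha,\beta,\zeta$ are bounded and $W_1$-Lipschitz on $\{d\le\delta_0\}$. While $d<\delta_0$, formula (7) gives
$$d\theta=\Big(1+\frac{\beta(\mu^N)}N\Big)dt+\frac\sigma N\sum_iD\Theta[\delta'_{Z^i}]\,dB^i,\qquad d\langle\theta\rangle=\frac{\alpha(\mu^N)}N\,dt. \tag{18}$$
Put
$$\omega=\frac1T\int_0^T\beta(\Gamma_\theta)\,d\theta,\qquad D=\frac1T\int_0^T\alpha(\Gamma_\theta)\,d\theta .$$
Since $\alpha\ge\sigma^2\zeta^2$, we have $D>0$. Let $\gamma_t$ be the law on $\mathbb T$ of $\theta_0+t+\omega t/N+\sqrt{Dt/N}\,G$.

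**Proposition 9.** If $|\mathbf z|_\infty\le\ell$ and $d(\mu_{\mathbf z})\le\delta_1$, then
$$\sup_{t\ge0}W_1(\mathrm{Law}(\theta_t),\gamma_t)\le\ell N^{-1/2}.$$

*Proof.* First let $t\le2N^2$. Stop the process when (17) fails, which has negligible probability. For a $1$-Lipschitz function $\varphi$ on $\mathbb T$, put
$$\tau_s=\frac{t-s+1}N,\qquad\psi(s,\theta)=E\,\varphi\big(\theta+(1+\omega/N)(t-s)+\sqrt{D\tau_s}\,G\big).$$
Then
$$\partial_s\psi+\Big(1+\frac\omega N\Big)\psi'+\frac D{2N}\psi''=0,\qquad|\partial_\theta^j\psi|\le C\tau_s^{-(j-1)/2}e^{-c\tau_s}\quad(1\le j\le4).$$
The extra variance $D/N$ costs $O(N^{-1/2})$ at each endpoint. By Itô's formula,
$$E\varphi(\theta_t)-\int\varphi\,d\gamma_t=\frac1NE\int_0^t\Big[(\beta(\mu^N_s)-\omega)\psi'+\tfrac12(\alpha(\mu^N_s)-D)\psi''\Big]ds+O(N^{-1/2}).$$
By (13) and (17), replacing $\mu^N_s$ by $\Gamma_{\theta_s}$ costs at most
$$\frac CN\int_0^t\big(e^{-\kappa s}+\ell N^{-1/2}\big)\tau_s^{-1/2}e^{-c\tau_s}\,ds\le\ell N^{-1/2}.$$

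The function $\theta\mapsto\alpha(\Gamma_\theta)-D$ is Lipschitz and has mean zero. By mollification it equals $\chi'+O(1/N)$, with $\chi$ periodic and bounded in $C^2$ uniformly in $N$. By (18), the drift of $\chi(\theta_s)\psi''(s,\theta_s)$ is
$$\chi'(\theta_s)\psi''(s,\theta_s)+O\big(N^{-1}\tau_s^{-3/2}e^{-c\tau_s}\big).$$
Therefore
$$\frac1N\Big|E\int_0^t\chi'\psi''\,ds\Big|\le\frac CN\Big(\sup|\psi''|+\int_{1/N}^\infty\tau^{-3/2}d\tau\Big)\le CN^{-1/2}.$$
The term in $\beta$ is handled in the same way, with $\psi'$ in place of $\psi''$.

For $t>2N^2$, restart at time $t-N^2$, when the network is settled w.h.p. Both Gaussian laws involved are then within $Ce^{-cN}$ of the uniform law. ∎

**Proof of Theorem 3.** By Lemma 6(1), the exceptional events contribute negligibly to expectations. Part (a) is then Proposition 8.

For i.i.d. initial data, w.h.p. $|\mathbf Z_0|_\infty\le\ell$ and $W_1(\mu^N_0,\mu_0)\le\ell N^{-1/2}$. This follows from truncation, the dyadic bound and McDiarmid's inequality.

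Fix $t_0$ with $d(\mu_{t_0})\le\delta_1/2$. By (16), w.h.p. $W_1(\mu^N_t,\mu_t)\le\ell N^{-1/2}$ for $t\le t_0$. After $t_0$, (17) applies. Telescope $\Phi_{t-s}\mu^N_s$ over unit steps in $s$. By (16) and the second bound in (13), each step costs $\ell N^{-1/2}$. Hence
$$\sup_{t\le L}EW_1(\mu^N_t,\mu_t)\le\ell N^{-1/2}. \tag{19}$$

For $t\ge L$, the law $\mu_t$ is within $1/N$ of $\Gamma$ in the stationary case, and of $\Gamma_{\theta_*+t}$ in the periodic case. So (a) and (19) prove (b).

In the periodic case, $\theta_{t_0}=\theta_*+t_0+O(\ell N^{-1/2})$ w.h.p. Apply Proposition 9 from time $t_0$. Together with (a) and the bound $W_1(\mu,\Gamma_{\Theta(\mu)})\le Cd(\mu)$, it gives the coupling in (c).

Finally, the expected distance on $\mathbb T$ from $0$ to $\omega s+\sqrt{Ds}\,G$ is comparable to $\min(1,\sqrt s)$. Since $\Gamma$ is bi-Lipschitz, the two-sided bound follows for $t\ge L$. For $t\le L$ it follows from (19). ∎

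## 7. Mixing in total variation

**Lemma 10.** The laws $\mathbf P_1(\mathbf z,\cdot)$ and $\mathbf P_1(\tilde{\mathbf z},\cdot)$ are never mutually singular. If $|\mathbf z|_\infty,|\tilde{\mathbf z}|_\infty\le\ell$, their total variation distance is at most $\ell\sqrt N\,|\mathbf z-\tilde{\mathbf z}|_\infty$.

*Proof.* Choose paths $w^i$ on $[0,1]$ with
$$w^i(0)=\tilde z^i-z^i,\qquad w^i(1)=0,\qquad (w^i_y)'=gw^i_x-bw^i_y .$$
This is possible by taking $w^i_y$ to be a cubic polynomial and solving for $w^i_x$.

Then $\mathbf Z+\mathbf w$ solves (1) from $\tilde{\mathbf z}$, with noises $B^i+\int k^i\,dt$, where
$$|k^i|\le C|\mathbf z-\tilde{\mathbf z}|_\infty\big(1+|X^i|^2+|\mathbf z-\tilde{\mathbf z}|_\infty^2\big).$$
It equals $\mathbf Z$ at time $1$. For an adapted drift $k$, the law of the shifted noise has relative entropy at most $\frac12E\sum_i\int_0^1|k^i|^2$ with respect to Wiener measure [13]. This is finite by Lemma 6(1), which gives the first claim. Pinsker's inequality gives the second. ∎

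An invariant law exists by Lemma 6(1) and the Krylov–Bogolyubov argument. It is unique by Lemma 10, since distinct ergodic laws are mutually singular. Neither fact depends on the number of attractors.

Letting $t\to\infty$ in Lemma 6(1) shows that $|\mathbf z|_\infty\le\ell$ w.h.p. under $\Pi_N$. With one attractor, Proposition 8 shows that $\Pi_N$ is carried by settled configurations w.h.p. In the periodic case, Proposition 9 then shows that its phase law is within $\ell N^{-1/2}$ of uniform in $W_1$.

**Lemma 11 (merging).** Let $\mathbf z,\tilde{\mathbf z}$ be settled. If $\Gamma$ is stationary, put $S_N=3L$. If $\Gamma$ is periodic, put $S_N=2N^{2/3}$ and assume that the two phases are within $N^{-1/3}$. Then
$$\|\mathbf P_{S_N}(\mathbf z,\cdot)-\mathbf P_{S_N}(\tilde{\mathbf z},\cdot)\|_{TV}\le\ell N^{-1/6}.$$

*Proof.* Let $\tau$ be the first time $t\ge L$ at which the phases of the two networks agree. In the stationary case $\tau=L$. Before $\tau$, drive the second network by
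$$d\tilde B^i=dB^i-\frac2N\sum_jdB^j .$$
This is the reflection in the direction $(1,\dots,1)$. After $\tau$, use $d\tilde B=dB$.

Let $\varsigma$ be the first time at which either network is no longer settled, with a larger $\ell$. In the periodic case, also stop when either lifted phase violates $|\theta_t-\theta_0-t|\le\ell N^{-1/6}$. By (16), (17) and (18), $\varsigma>S_N$ w.h.p. All processes below are stopped at $\varsigma$.

*Step 1: the phases meet.* Consider the periodic case, and put $\Delta=\theta-\tilde\theta$. W.h.p. $|\Delta_L|\le2N^{-1/3}$. The drift of $\Delta$ contributes $O(N^{-1/3})$ up to time $N^{2/3}$. Projecting its diffusion vector on the direction $(1,\dots,1)$ gives, before $\tau$,
$$d\langle\Delta\rangle\ge\frac{\sigma^2}N\big(\zeta(\mu^N_t)+\zeta(\tilde\mu^N_t)\big)^2dt=\frac{4\sigma^2}N\big(\zeta(\Gamma_{\theta_0+t})^2+o(1)\big)dt .$$
On the event $\{\tau\wedge\varsigma>N^{2/3}\}$, the quadratic variation over $[L,N^{2/3}]$ is therefore at least $cN^{-1/3}$, by Proposition 5.

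After a time change, this event forces a Brownian motion to avoid a level at distance $CN^{-1/3}$ for a time $cN^{-1/3}$. Its probability is thus $O(N^{-1/6})$. So in both the periodic and the stationary case, the event
$$\mathcal E=\{\tau\le N^{2/3},\ \varsigma>\tau+L\}$$
has probability $1-O(N^{-1/6})$.

*Step 2: corresponding neurons become close.* The difference $U=\mathbf Z-\tilde{\mathbf Z}$ solves (8) on $\{1,\dots,N\}$, because $B^i-\tilde B^i$ does not depend on $i$. Before $\varsigma$ we have $Q\le\ell$ and
$$|u|\le W_1(\mu^N,\tilde\mu^N)\le\ell N^{-1/6}.$$
By (10),
$$\frac1N\sum_i|U^i_t|^2\le\ell N^{-1/3}\qquad\text{for }L\le t<\varsigma. \tag{20}$$

*Step 3: the distance falls below $N^{-1/2}$.* Put $G_t(\mu)=\langle\Phi_t\mu,x\rangle$. By Lemma 1, $G_t(\mu_{\mathbf z})$ and its first two $\mathbf z$-derivatives are jointly continuous. The semigroup property gives $\partial_tG_t=\mathcal LG_t$.

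For $t\le L$, apply (7) to $s\mapsto G_{t-s}(\mu^N_{\tau+s})$ for each network, and subtract. On $\mathcal E$ we obtain
$$m^N_{\tau+t}-\tilde m^N_{\tau+t}=G_t(\mu^N_\tau)-G_t(\tilde\mu^N_\tau)+O(L/N)+\mathcal M,$$
where $\mathcal M$ is a stochastic integral. The phases agree at time $\tau$, so by (13) the first difference is $O(e^{-\kappa t})$.

The two noises now coincide, and $DG_r(\mu)[\delta'_z]$ is Lipschitz in $(\mu,z)$ uniformly in $r$. By (20), the quadratic variation of $\mathcal M$ is at most $\ell N^{-4/3}$. Hence
$$E\big[\,|m^N_{\tau+t}-\tilde m^N_{\tau+t}|\,;\mathcal E\big]\le Ce^{-\kappa t}+\ell N^{-2/3}.$$
Applying (4) to each neuron gives $E[\,|U_{\tau+L}|_\infty;\mathcal E]\le\ell N^{-2/3}$.

Finally, apply the strong Markov property at time $\tau+L$, and then Lemma 10. This costs $\ell\sqrt N\,N^{-2/3}=\ell N^{-1/6}$, and total variation does not increase afterwards. ∎

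We now identify $\gamma_t$ with its density relative to the uniform law, and write $\Theta(\mathbf z)$ for $\Theta(\mu_{\mathbf z})$.

**Proposition 12.** Let $\Gamma$ be periodic, $|\mathbf z|_\infty\le\ell$ and $d(\mu_{\mathbf z})\le\delta_1$. Uniformly for $t/N$ in a compact subset of $(0,\infty)$,
$$\|\mathbf P_t(\mathbf z,\cdot)-\gamma_t(\Theta)\,\Pi_N\|_{TV}\le\ell N^{-1/6}.$$

*Proof.* Put $t'=t-S_N$ and $\lambda_t=\gamma_t(\Theta)\Pi_N$. The densities $\gamma_{t'}$ and $\gamma_t$ are uniformly bounded and Lipschitz. So $\lambda_{t'}$ has mass $1+O(\ell N^{-1/2})$. After normalisation, its phase law is within $\ell N^{-1/2}$ of $\gamma_{t'}$ in $W_1$. By Proposition 9, so is the phase law of $\mathbf P_{t'}(\mathbf z,\cdot)$.

By Markov's inequality, we can couple these two laws so that, except with probability $\ell N^{-1/6}$, both configurations are settled and their phases are within $N^{-1/3}$. Lemma 11 gives
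$$\|\mathbf P_t(\mathbf z,\cdot)-\lambda_{t'}\mathbf P_{S_N}\|_{TV}\le\ell N^{-1/6}.$$

Let $\mathbf Z^\circ$ be a stationary network, with phase $\theta^\circ$. For any measurable set $\mathcal S$,
$$(\lambda_{t'}\mathbf P_{S_N}-\lambda_t)(\mathcal S)=E\Big[\big(\gamma_{t'}(\theta^\circ_0)-\gamma_t(\theta^\circ_{S_N})\big)\mathbf 1_{\mathcal S}(\mathbf Z^\circ_{S_N})\Big].$$
By (18), $\theta^\circ_{S_N}=\theta^\circ_0+S_N+O(\ell N^{-1/6})$ w.h.p. Also $|\gamma_t(\cdot+S_N)-\gamma_{t'}|\le CS_N/N$. The expectation is therefore $O(\ell N^{-1/6})$. ∎

**Proof of Theorem 2.**

*Case 1.* At time $L$, a network started at $\mathbf z$ and a stationary network are both settled w.h.p. Lemma 11 gives $\mathrm{tv}_N(4L)\le\ell N^{-1/6}$.

*Case 2.* Let $t/N\to s>0$. Use Proposition 12 and the asymptotic uniformity of the phase under $\Pi_N$. Uniformly over settled $\mathbf z$,
$$\|\mathbf P_t(\mathbf z,\cdot)-\Pi_N\|_{TV}=\frac1{2T}\int_0^T|\gamma_t(\theta)-1|\,d\theta+o(1).$$
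The right side converges to the stated profile. Settled configurations exist and satisfy $|\mathbf z|_\infty\le N$, which gives the lower bound. For the upper bound, condition at time $L$, and use Proposition 8 and the convexity of total variation. The profile is continuous and decreases strictly from $1$ to $0$, which gives the statement on $t_{\rm mix}$.

*Case 3.* Take the orbits corresponding to two attractors. Choose $\delta\le\delta_0$ so that their closed $\delta$-neighbourhoods are disjoint. Choose $S$ so that $\Phi_S$ halves the distance to the orbit in each neighbourhood.

For large $N$, each neighbourhood contains some $\mu_{\mathbf z}$ with $|\mathbf z|_\infty\le N$. By Lemma 6(3) with $\eta=\delta/2$, the network started there is in the same neighbourhood at time $kS$ with probability at least $1-ke^{-cN}$. Hence
$$2\,\mathrm{tv}_N(kS)\ge1-2ke^{-cN}.$$
Take $k=\lfloor e^{cN/2}\rfloor$. ∎
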